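\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\bf\Large The axial anomaly in Very Special Relativity:
all even dimensions, non-Abelian fields and instanton sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Fujikawa Jacobian of a fermion in very special relativity (VSR) is given by the Atiyah--Singer density in every even dimension and for every compact gauge group. The spacetime is any closed Euclidean spin manifold that is the product of a surface and a transverse space, which is the local form required by a recurrent null direction. We show that the operator $n\cdot D$ in the VSR mass term has no bounded inverse whenever the integrated anomaly is nonzero, and we treat these sectors with a covariant Mandelstam--Leibbrandt regulator. Under an integrability condition our estimate is uniform in this regulator, so the infrared and ultraviolet limits commute. In four dimensions the condition holds for generic $U(n_c)$ and $SU(n_c)$ fields of any instanton number. In two dimensions the VSR correction is found exactly at finite cutoff.
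\end{abstract}

\section{Introduction}

The axial anomaly \cite{Adler,BellJackiw} ties the short-distance behavior of fermions to the topology of the gauge field. In the path integral it appears as the Jacobian of a chiral rotation \cite{Fujikawa}. Its local form constrains the matter content of a chiral gauge theory, and its integral counts fermion zero modes. Both aspects have to be examined again whenever the Dirac operator is modified.

Very special relativity (VSR) \cite{CG1,CG2} makes such a modification. It retains only a subgroup of the Lorentz group that fixes a null direction $n^\mu$. This allows a mass term $m^2\slashed n/(n\cdot D)$ that preserves chirality, and a version of the electroweak theory has been built on it \cite{AGA}. Since the term is nonlocal, the usual heat kernel theorems do not apply to it.

Previous studies of the VSR anomaly concern Abelian fields in two and four dimensions. Corrections depending on $m$ were reported in \cite{AlfaroSoto,BGS}. Alfaro \cite{Alfaro21} found none, using power counting with the Mandelstam--Leibbrandt (ML) prescription \cite{Mandelstam,Leibbrandt}. With a different infrared rule he later obtained the standard anomaly together with a mass term \cite{Alfaro24}. The work closest to ours is that of Bufalo and Ghasemkhani \cite{BG}. They argued, without fixing the gauge, that the Jacobian is unchanged in flat four-dimensional spacetime and in flat or curved two-dimensional spacetime.

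The argument of \cite{BG} leaves three points open. It treats the Euclidean VSR operator as Hermitian, although a Euclidean null vector is complex. It discards the commutator $[D_\mu,(n\cdot D)^{-1}]$ through a large-momentum limit that is not uniform near $n\cdot q=0$. Finally, it assumes that $(n\cdot D)^{-1}$ exists. We shall see that there is no bounded inverse in any background with a nonzero integrated anomaly.

In this paper we settle these points and extend the result to non-Abelian fields, to curved backgrounds of any even dimension, and to all topological sectors. The derivation holds to all orders in $m$ and in the gauge field, and it comes with error bounds. It uses Getzler's counting of gamma matrices \cite{Getzler,BGV}, but only in the directions transverse to $n$. The remaining two directions are controlled by the nilpotency of $\slashed n$. A heat kernel treatment of the index of non-Hermitian Dirac operators was given recently in \cite{SV}. It concerns diagonalizable differential operators and does not cover the present case.

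Sec.~\ref{sec2} defines the Euclidean operator and its Jacobian, derives the obstruction to inverting $n\cdot D$, and solves the two-dimensional case. Sec.~\ref{sec3} evaluates the Jacobian in any even dimension, with the result \eqref{main1}. In Sec.~\ref{sec4} the infrared regulator is removed in instanton backgrounds, with the result \eqref{main2}. Sec.~\ref{conc} contains our final remarks.

\section{Fujikawa's approach for the VSR Dirac operator}
\label{sec2}

We consider the Euclidean path integral in even dimension $d$,
\begin{equation}
Z[A]=\int D\bar\psi D\psi\,\exp\int\bar\psi\,(i\slashed\nabla-m_e)\,\psi,
\qquad
\slashed\nabla=\slashed D-\frac{m^2}{2}\,(n\cdot D)^{-1}\slashed n .
\end{equation}
Here $D_\mu=\partial_\mu-ieA_\mu$, with the spin connection understood. The gauge field is any smooth unitary connection on a Hermitian bundle $E$, and its field strength is $F$.

In Euclidean signature a null vector is a multiple of $e_1+ie_2$, with $e_1,e_2$ orthonormal. On a curved background we take its direction to be parallel, as in \cite{Muck}. The plane spanned by $e_1,e_2$ is then parallel, and by de Rham's decomposition theorem the metric is locally a product. We therefore work on
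\begin{equation}
M=\Sigma\times Y,\qquad x=(z,y),\qquad \dim\Sigma=2,\quad \dim Y=\ell=d-2,
\end{equation}
where $\Sigma$ and $Y$ are arbitrary closed connected Riemannian spin manifolds. Flat space in a periodic or antiperiodic box is a special case. Indices $a,b$ refer to $Y$, and all quantities are measured in a fixed unit of mass.

Let $\hat\gamma^a$ be Hermitian gamma matrices on $Y$, with chirality matrix $\hat\gamma_*$. We take
\[
\gamma^1=\sigma_1,\quad \gamma^2=\sigma_2,\quad \gamma^a=\sigma_3\otimes\hat\gamma^a,\quad
\gamma_5=(-i)^{d/2}\gamma^1\cdots\gamma^d=\sigma_3\otimes\hat\gamma_* .
\]
Then $\slashed n=2\sigma_+$, where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. With $N=i\,n\cdot D$ and $B=i\hat\gamma^aD_a$, the ordinary and the VSR Dirac operators read
\begin{equation}\label{D}
\cD_0=i\slashed D=\begin{pmatrix}B&N^\dagger\\ N&-B\end{pmatrix},
\qquad
\cD=i\slashed\nabla=\cD_0+m^2G\sigma_+ ,
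\end{equation}
where formally $G=N^{-1}$. The added term is nilpotent, so $\cD$ is not Hermitian. The operator $N$ has no derivatives along $Y$. It is a family $N_y$ of Cauchy--Riemann operators on $\Sigma$. We also write $\cD_\Sigma=N^\dagger\sigma_++N\sigma_-$.

We first ask whether $N$ can be inverted. Suppose that every $N_y$ is invertible. By compactness of $Y$ we have $\cD_\Sigma^2\ge\delta^2$ for some $\delta>0$. The anticommutator $\{\cD_\Sigma,\sigma_3B\}$ is bounded, because $[D_a,N]=eF_{a\nu}n^\nu$. Hence, for large $\zeta$,
\begin{equation}
(\zeta\cD_\Sigma+\sigma_3B)^2\ \ge\ \zeta^2\delta^2-\zeta\,\|\{\cD_\Sigma,\sigma_3B\}\|\ >\ 0 .
\end{equation}
The operator $\zeta\cD_\Sigma+\sigma_3B$ is elliptic and anticommutes with $\gamma_5$ for all $\zeta>0$. Its chiral index is independent of $\zeta$, so $\ind\cD_0=0$. Equivalently,
\begin{equation}\label{obstruction}
\ind\cD_0\neq0\quad\Longrightarrow\quad N_y\ \text{is not invertible for some }y\in Y .
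\end{equation}
Wave packets concentrated at such a $y$ show that $N$ or $N^\dagger$ is not bounded below on $L^2(M)$. Thus $n\cdot D$ has no bounded inverse. The scaling argument is the usual adiabatic one (cf.\ \cite{BC}), and the singular fibers are analogs of the jumping lines of instanton bundles \cite{Hurtubise}.

As an example, take the flat four-torus with periods $2\pi$ and periodic spin structure. Let $eA_1=\nu x_3/2\pi$, $eA_2=\nu x_4/2\pi$ and $A_3=A_4=0$, with $\nu$ a nonzero integer. The index is $-\nu^2$. On the wave $e^{i(k_1x_1+k_2x_2)}$, the operator $N_y$ acts as the number
\begin{equation}\label{example}
w=\frac{\nu}{2\pi}(x_3+ix_4)-(k_1+ik_2).
\end{equation}
Therefore $N_y^{-1}$ has poles at exactly $\nu^2$ points of the transverse torus.

An infrared prescription is thus part of the definition of the theory. We call $G$ a \emph{regular prescription} if it is a smooth family $G_y$ of pseudodifferential operators on $\Sigma$, acting trivially on the transverse spinor index, such that $1-GN$ and $1-NG$ have order $-2$. The true inverse is regular when it exists. So is the gauge-covariant Euclidean form of the ML prescription,
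\begin{equation}\label{ML}
G_\epsilon=(N^\dagger N+\epsilon^2)^{-1}N^\dagger,\qquad \epsilon>0,
\end{equation}
which exists in every background. Since $\sigma_+^2=0$, squaring \eqref{D} gives exactly
\begin{equation}\label{square}
\cD^2=\cD_0^2+m^2(1-\Pi+W),\qquad
\Pi=\begin{pmatrix}1-GN&0\\0&1-NG\end{pmatrix},\qquad
W=[B,G]\,\sigma_+ .
\end{equation}
For the prescription \eqref{ML}, $\Pi$ equals $\Pi_\epsilon=\epsilon^2(\cD_\Sigma^2+\epsilon^2)^{-1}$.

The principal symbol of $G$ has order $-1$, is scalar, and does not depend on $y$. Hence $[B,G]=i\hat\gamma^a[D_a,G]$ has order $-2$ on $\Sigma$, as does $\Pi$. On a surface, the kernel of such an operator is at most logarithmically singular. Let $g(z,z')$ be the kernel of $(1+\Delta_\Sigma)^{-1}$, where $\Delta_\Sigma\ge0$ is the scalar Laplacian. This kernel is bounded below by a positive constant and diverges logarithmically on the diagonal. It follows that
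\begin{equation}\label{kernelbound}
|\Pi(z,z';y)|+|W(z,z';y)|\le C\,g(z,z').
\end{equation}
In particular $\cD^2$ is a bounded perturbation of $\cD_0^2$, and $e^{-t\cD^2}$ is of trace class.

Under $\psi\to e^{i\beta\gamma_5}\psi$ and $\bar\psi\to\bar\psi e^{i\beta\gamma_5}$, with $\beta(x)$ smooth and infinitesimal, the regularized Jacobian is
\begin{equation}\label{J}
\mathcal J[\beta]=\exp\Big(-2i\lim_{t\to0}\cA(t)\Big),\qquad
\cA(t)=\Tr\big[\beta\gamma_5\,e^{-t\cD^2}\big],\qquad t=\Lambda^{-2}.
\end{equation}
This is the Gaussian form of the regulator in \cite{Alfaro21,BG}, written so that no basis of eigenfunctions is needed. We allow $\beta$ to be a matrix in gauge space. Three properties of \eqref{J} will be useful.

\begin{enumerate}
\item Let $\cA_0(t)$ be the trace at $m=0$. The local index theorem \cite[Thm.~4.1]{BGV} states that
\begin{equation}\label{AS}
\cA_0(t)=\cI[\beta]+O(t),\qquad
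\cI[\beta]=\int_M\hat A(M)\,\tr\big[\beta\,e^{eF/2\pi}\big],
\end{equation}
where $F=\frac12F_{\mu\nu}dx^\mu\wedge dx^\nu$ and $\hat A(M)=1-p_1/24+\cdots$.

\item The trace $\cA$ is the anomalous term of the Ward identity. If $m_e$ is not an eigenvalue of $\cD$, let $S=(\cD-m_e)^{-1}e^{-t\cD^2}$ be the regularized propagator. Cyclicity gives
\begin{equation}\label{ward}
\Tr\big([\beta,\cD]S\big)=0,\qquad
\Tr\big(\{\beta\gamma_5,\cD\}S\big)=2m_e\Tr(\beta\gamma_5S)+2\cA(t).
\end{equation}
Up to constant factors, the left sides are the smeared divergences of the vector and axial Noether currents.

\item For $\beta=1$ we have $\partial\cA/\partial m^2=-t\Tr[\gamma_5\{\cD,G\sigma_+\}e^{-t\cD^2}]=0$, so $\cA(t)=\ind\cD_0$ for all $t$. Dropping $\Pi$ and $W$ from \eqref{square} would give $e^{-tm^2}\ind\cD_0$ instead. These terms therefore contribute at finite cutoff and must be estimated.
\end{enumerate}

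\subsection{Exact result in two dimensions}

For $d=2$ the space $Y$ is a point, so $W=0$ and $\cD_\Sigma=\cD_0$. With the ML prescription, $\cD^2=\cD_0^2+m^2(1-\Pi_\epsilon)$ is a function of $\cD_0^2$. As $\epsilon\to0$, the operator $\Pi_\epsilon$ tends in norm to the projector $P$ on the zero modes of $\cD_0$. Hence, on any surface and for any gauge field,
\begin{equation}\label{2d}
\lim_{\epsilon\to0}\cA(t)=e^{-tm^2}\cA_0(t)+\big(1-e^{-tm^2}\big)\Tr[\beta\gamma_5P].
\end{equation}
The VSR correction is of order $m^2/\Lambda^2$, and the anomaly is $\frac{e}{2\pi}\int\tr\beta F$.

This calculation also accounts for the momentum-dependent coefficient found in \cite{AlfaroSoto}. Take an Abelian field on a flat torus, with $N$ invertible and $G=N^{-1}$. The action separates into the two chiralities,
\[
\bar\psi\cD\psi=\bar\psi_2N\psi_1+\bar\psi_1(N^\dagger+m^2N^{-1})\psi_2 .
\]
Varying $eA_\mu$ in each term gives their currents,
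\[
j_+^\mu=n^\mu\bar\psi_2\psi_1,\qquad
j_-^\mu=\bar n^\mu\bar\psi_1\psi_2+n^\mu\mathcal K,\qquad
\mathcal K=-m^2(\bar\psi_1N^{-1})(N^{-1}\psi_2),
\]
where $\bar n$ is the complex conjugate of $n$. The vector and axial currents are $j=j_++j_-$ and $j_5=j_+-j_-$. Since $-i\varepsilon^{\mu\nu}n_\nu=n^\mu$ and $-i\varepsilon^{\mu\nu}\bar n_\nu=-\bar n^\mu$, we find
\begin{equation}\label{dual}
-i\varepsilon^{\mu\nu}j_\nu=j_5^\mu+2n^\mu\mathcal K .
\end{equation}
The usual duality between the two currents, on which \cite{AlfaroSoto} relies, thus fails for $m\ne0$. Moreover $\cD^2=\cD_0^2+m^2$ here. The proper-time effective action, and with it $\langle j^\mu\rangle$, is then that of an ordinary fermion of mass $m$ to all orders in $A$. The coefficient in \cite{AlfaroSoto} belongs to the divergence of the left side of \eqref{dual}. This agrees with its interpretation as a mass term in \cite{Alfaro24}, and identifies the operator responsible as $2\,n\cdot\partial\,\mathcal K$.

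\section{Axial anomaly in curved spacetime of even dimension}
\label{sec3}

We now fix a regular prescription and take $0<t\le1$. The constants $C$ may depend on the background, the prescription, $m$ and $\beta$. They never depend on $t$ or on the order $j$ of the expansion below.

Let $L=-D^\mu D_\mu$, and let $\mathcal R$ be the scalar curvature. The Lichnerowicz formula and \eqref{square} give
\begin{equation}\label{vertices}
\cD^2=m^2+L+U_0+U_2+U_++U_--m^2\Pi+m^2W,
\end{equation}
with the bounded multiplication operators
\[
U_0=\tfrac14\mathcal R-e\sigma_3F_{12},\quad
U_2=\tfrac{ie}{2}\hat\gamma^a\hat\gamma^bF_{ab},\quad
U_+=[B,N^\dagger]\sigma_+,\quad U_-=-[B,N]\sigma_- .
\]
We call the last six terms of \eqref{vertices} vertices, and the last two VSR vertices. All six are local in $y$. By the \emph{degree} of a matrix we mean the number of antisymmetrized transverse matrices $\hat\gamma^a$ in it. The degree is $0$ for $U_0$ and $\Pi$, $1$ for $U_\pm$ and $W$, and $2$ for $U_2$.

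Duhamel's expansion in the vertices $X_k$ reads
\begin{equation}\label{duhamel}
e^{tm^2}\cA(t)=\sum_{j\ge0}(-1)^j\sum_{X_1,\dots,X_j}\ \int\limits_{s_0+\dots+s_j=t}\!\!\!d^js\,
\Tr\big[\beta\gamma_5\,e^{-s_0L}X_1e^{-s_1L}\cdots X_je^{-s_jL}\big].
\end{equation}
It converges absolutely, since H\"older's inequality for trace norms bounds the $j$th order by $C^{j+1}t^j\Tr e^{-tL}/j!$. The terms without VSR vertices add up to $\cA_0(t)$. Consider a term with $j$ vertices of total degree $c$, of which $q_0\ge1$ are VSR vertices. We estimate it in four steps.

\begin{enumerate}
\item \emph{Spin along $\Sigma$.} The vertices $U_+$ and $W$ carry $\sigma_+$, and $U_-$ carries $\sigma_-$. Every other factor commutes with $\sigma_3$. In a nonzero term, $\sigma_+$ and $\sigma_-$ must therefore alternate around the trace. In particular $\#U_-=\#U_++\#W$, and
\begin{equation}\label{count}
j-\frac c2=\#U_0+\#\Pi+\#U_++\#W\ \ge\ q_0 .
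\end{equation}

\item \emph{The heat kernel, degree by degree.} Let $K_s(x,x')$ be the kernel of $e^{-sL}$. Let $\tau(y,y')$ be the parallel transport of transverse spinors along a shortest geodesic of $Y$. Write $K_s=\sum_rK_s^{[r]}\,\tau(y,y')$, with $K_s^{[r]}$ of degree $r$, and decompose $D_aK_s$ in the same way. For some $c_0>0$ and all $0<s\le1$,
\begin{equation}\label{getzler}
\big|K_s^{[r]}\big|+s^{1/2}\big|(D_aK_s)^{[r]}\big|
\le C\,s^{r/2}\,s^{-d/2}e^{-c_0\dist(x,x')^2/s},
\end{equation}
where $D_a$ may act on either argument.

This is a form of Getzler's counting, and it is obtained as follows. Without the factor $s^{r/2}$, it is the standard Gaussian bound \cite{Greiner}. After decreasing $c_0$, that bound implies \eqref{getzler} outside any fixed neighborhood of the diagonal. Near the diagonal, use normal coordinates $\xi$ and the radial gauge centered at $x'$. Then \cite[Ch.~2]{BGV}
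\[
K_s=(4\pi s)^{-d/2}e^{-|\xi|^2/4s}\sum_{k\le k_0}s^k\Phi_k(\xi)+\text{remainder}.
\]
For large $k_0$, the remainder and its gradient are bounded by any prescribed power of $s$. They also obey the Gaussian bound. The geometric mean of these two bounds gives \eqref{getzler} for the remainder.

The coefficient of $\xi^\alpha$ in $\Phi_k$ is a universal polynomial of mass dimension $2k+|\alpha|$ in the curvatures and their covariant derivatives. The $\hat\gamma^a$ enter it only through the spin curvature of $Y$, which has dimension two and degree two. So its degree is at most $2k+|\alpha|$. This means that $\Phi_k^{[r]}=O(|\xi|^{(r-2k)_+})$, where $u_+=\max(u,0)$. Against the Gaussian, each power of $|\xi|$ counts as $s^{1/2}$, which proves the bound on $K_s^{[r]}$. In $D_a$, the partial derivative costs $s^{-1/2}$. The transverse spin connection is $O(|\xi|)$ and has degree two, so it costs the same. The rest of the connection is bounded and has degree zero. Derivatives in $x'$ follow from $K_s(x,x')^\dagger=K_s(x',x)$.

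\item \emph{The transverse trace.} Write the trace in \eqref{duhamel} as an integral of kernels. Let $y_0$ be the transverse position of $\beta$, let $y_k$ be that of $X_k$, and put $y_{j+1}=y_0$. Move all the transports $\tau$ to the right. This conjugates the other factors by spin rotations, which preserve degrees and norms. It leaves the holonomy
\[
h=\tau(y_0,y_1)\cdots\tau(y_j,y_0)
\]
of a loop of length $\rho=\sum_k\dist(y_k,y_{k+1})$. For small $\rho$, the radial gauge at $y_0$ shows that $h$ is the exponential of a matrix of degree two and size $O(\rho^2)$. Hence $|h^{[r]}|\le C\rho^r$. For $\rho$ bounded below the same inequality is trivial.

The trace with $\hat\gamma_*$ vanishes unless the degrees of all factors add up to at least $\ell$. The vertices supply $c$, so the heat kernels and $h$ must supply at least $(\ell-c)_+$. There are at most $C^j$ ways of distributing the degrees. By \eqref{getzler} and $s_k\le t\le1$, each of them gains a factor
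\[
t^{(\ell-c)_+/2}\,\big(1+\rho/\sqrt t\,\big)^{\ell}
\]
over the plain Gaussian bounds. The Cauchy--Schwarz inequality gives
\[
\rho^2/t\le\sum_k\dist(y_k,y_{k+1})^2/s_k ,
\]
so the factor containing $\rho$ is absorbed by halving $c_0$. Finally, we use the Gaussian lower bound \cite{LiYau} for the scalar heat kernels $p^\Sigma_s$ and $p^Y_s$. For a fixed large $\kappa$ it gives
\[
s^{-d/2}e^{-c_0\dist(x,x')^2/2s}\le C\,p^\Sigma_{\kappa s}(z,z')\,p^Y_{\kappa s}(y,y').
\]

\item \emph{The integral over $\Sigma$.} By step 3 and \eqref{kernelbound}, the integrand is bounded by $C^jt^{(\ell-c)_+/2}$ times a product of positive scalar kernels. There is a factor $p^\Sigma_{\kappa s_k}p^Y_{\kappa s_k}$ for each heat kernel and a factor $g$ for each VSR vertex. The integrals over $\Sigma$ and $Y$ now separate. All kernels on $\Sigma$ are functions of $\Delta_\Sigma$, so by Weyl's law they give
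\begin{equation}\label{long}
\Tr\big[(1+\Delta_\Sigma)^{-q_0}e^{-\kappa t\Delta_\Sigma}\big]\le C\log(2/t).
\end{equation}
Without a VSR vertex this factor would be of order $1/t$.
\end{enumerate}

The integrals over $Y$ give $\int_Y p^Y_{\kappa t}(y,y)\,dy\le Ct^{-\ell/2}$, and those over the $s_k$ give $t^j/j!$. The term is therefore bounded by
\begin{equation}\label{term}
\frac{C^j}{j!}\,t^{\omega}\log(2/t),\qquad \omega=j-\tfrac12\min(c,\ell).
\end{equation}
By \eqref{count}, $\omega\ge q_0\ge1$. There are at most $6^j$ terms of order $j$, so the bounds can be summed. We conclude that, \emph{for every even $d$, every gauge field on $\Sigma\times Y$ and every regular prescription,}
\begin{equation}\label{main1}
\big|\cA(t)-e^{-tm^2}\cA_0(t)\big|\le C\,t\log(2/t),\qquad 0<t\le1 .
\end{equation}
Together with \eqref{AS}, this gives $\cA=\cI[\beta]+O(\Lambda^{-2}\log\Lambda)$, and the Jacobian is
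\begin{equation}\label{jacobian}
\mathcal J[\beta]=\exp\Big(-2i\int_M\hat A(M)\,\tr\big[\beta\,e^{eF/2\pi}\big]\Big).
\end{equation}
It does not depend on $m$, on $n$, or on the prescription. In particular, the terms of order $m^2\Lambda^{d-2},\dots,m^2\Lambda^0$ that dimensional analysis would allow are all absent.

By linearity, the same limit holds for any cutoff function $f(x)=\int e^{-ux}d\mu(u)$ with $f(0)=1$, where $\mu$ is a finite measure with compact support in $(0,\infty)$. Since $\hat A(M)=\hat A(Y)$, the curvature of these backgrounds first enters \eqref{jacobian} at $d=6$.

\section{Axial anomaly in instanton backgrounds}
\label{sec4}

Let $\cA^\epsilon(t)$ be the trace \eqref{J} with the ML prescription, where $0<\epsilon\le1$ and $d\ge4$. Equation \eqref{main1} applies in every topological sector, but its constant may diverge as $\epsilon\to0$. In the example \eqref{example}, $G_\epsilon=\bar w/(|w|^2+\epsilon^2)$. The vertex $W$ then develops a singularity $1/w^2$, which is not absolutely integrable over the transverse plane. A VSR contribution could therefore survive if $\epsilon\to0$ is taken before $\Lambda\to\infty$.

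We exclude this under a condition that involves only one power of $1/|w|$. Let $\lambda(y)$ be the smallest nonzero singular value of $N_y$, and put $\phi=1+1/\lambda$. We assume that
\begin{equation}\label{H}
\sup_{y}\int_Yp^Y_s(y,y')\,\phi(y')\,dy'\le Cs^{-\theta}\quad(0<s\le1),
\qquad\text{for some }\ \frac12\le\theta<\frac12+\frac1\ell .
\end{equation}
In particular $\phi$ is integrable and $\theta<1$.

The condition holds if $\dim\ker N_y$ is constant, since $\phi$ is then bounded. It also holds, with $\theta=\frac12$, if $\lambda(y)\ge C^{-1}\dist(y,Z)$ for a finite union $Z$ of closed submanifolds of codimension at least two. This follows from
\[
\int_{\mathbb R^2}s^{-1}e^{-|w-w_0|^2/s}\,|w|^{-1}\,d^2w\le Cs^{-1/2}.
\]
The example \eqref{example} is of this type. In the rest of this section all constants are independent of $\epsilon$.

We begin by isolating the singular part of the vertices. Put $Q=(N^\dagger N+1)^{-1}$, $\tilde Q=(NN^\dagger+1)^{-1}$ and $b=1-\epsilon^2$. Applying the resolvent identity twice gives
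\begin{align}
\Pi_\epsilon&=\epsilon^2\Pi_1+\epsilon^2b\,\Pi_1^2+b^2\,\Pi_1\Pi_\epsilon\Pi_1,\nonumber\\
G^{\rm s}\equiv G_\epsilon-G_1&=b\,QG_1+b^2\,QG_\epsilon\tilde Q .\label{split}
\end{align}
The kernels of $\Pi_1$, $Q$ and $\tilde Q$ are bounded by $Cg$, so they are uniformly square integrable in either argument. An operator $X$ placed between two of them therefore yields a kernel bounded by $C\|X\|$. The operator $QG_1$ has order $-3$ and a bounded kernel. Since $\|\Pi_\epsilon\|\le1$ and $\|G_\epsilon(y)\|\le1/\lambda(y)$, we obtain
\begin{equation}\label{uniform}
|\Pi_\epsilon(z,z';y)|\le C\,g(z,z'),\qquad
|G^{\rm s}(z,z';y)|\le C\,\phi(y)\,g(z,z').
\end{equation}

In \eqref{duhamel} we now split $W=[B,G_1]\sigma_++[B,G^{\rm s}]\sigma_+$, and call the second piece the singular vertex. The estimates of Sec.~\ref{sec3} used only the matrix structure of the VSR vertices and the bound \eqref{kernelbound}. Hence the terms that contain a VSR vertex but no singular vertex add up to $O(t\log(2/t))$, uniformly in $\epsilon$.

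Consider a term with $q\ge1$ singular vertices. By step 1 of Sec.~\ref{sec3}, a vertex $U_-$ stands between any two consecutive ones. Thus $j\ge2q$, and \emph{the $2q$ heat kernels adjacent to the singular vertices are all distinct}. With \eqref{count}, the exponent $\omega$ of \eqref{term} satisfies
\begin{equation}\label{omega}
\omega\ge\max\big(q,\ 2q-\ell/2\big).
\end{equation}
Write each singular commutator as $BG^{\rm s}-G^{\rm s}B$, and let the derivative in $B$ act on the adjacent heat kernel. Its matrix $\hat\gamma^a$ is still counted in the degree of the vertex. This produces $2^q$ terms. In each of them a set $I$ of $q$ heat kernels is differentiated once, and no kernel is differentiated twice.

Steps 2--4 now apply, with \eqref{uniform} for the singular vertices. They bound each of these terms by
\begin{equation}\label{master}
C^j\,t^{(\ell-c)_+/2}\log(2/t)\int d^js\ \Big(\prod_{k\in I}s_k^{-1/2}\Big)\,I_Y,
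\end{equation}
where
\[
I_Y=\int_{Y^q}\prod_{k=1}^q\phi(y_k)\,p^Y_{\kappa t_k}(y_k,y_{k+1})\,dy_k,\qquad y_{q+1}=y_1 .
\]
Here we have integrated over all transverse positions except those of the singular vertices. The $t_k$ are the proper times between cyclically consecutive singular vertices, so $\sum_k t_k=t$.

The largest $t_k$ is at least $t/q$, and the corresponding kernel is at most $C(q/t)^{\ell/2}$. Removing it opens the loop into a chain. We integrate the chain from one end, using \eqref{H} $q-1$ times and the integrability of $\phi$ once. Since the largest $t_k$ is at most $t$, the result can be written as
\begin{equation}
I_Y\le C^q\,t^{\theta-\ell/2}\prod_{k=1}^qt_k^{-\theta}.
\end{equation}
Each interval $t_k$ begins and ends with two distinct heat kernels adjacent to singular vertices. If their times are $s'$ and $s''$, then $t_k^{-\theta}\le(s's'')^{-\theta/2}$. The integral in \eqref{master} is thereby reduced to Dirichlet's integral,
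\begin{equation}
\int d^js\prod_{k=0}^js_k^{-\alpha_k}
=t^{\,j-|\alpha|}\,\frac{\prod_k\Gamma(1-\alpha_k)}{\Gamma(j+1-|\alpha|)},
\end{equation}
with
\[
0\le\alpha_k\le\frac{1+\theta}{2}<1,\qquad
|\alpha|=\sum_k\alpha_k=q\Big(\frac12+\theta\Big)\le\frac{3j}{4}.
\]
The term is therefore bounded by
\begin{equation}
\frac{C^j}{\Gamma(1+j/4)}\ t^{\,\omega-q/2-(q-1)\theta}\,\log(2/t).
\end{equation}

By \eqref{omega}, the power of $t$ is at least
\[
\tfrac12-(q-1)\big(\theta-\tfrac12\big)+\big(q-\tfrac\ell2\big)_+ .
\]
This expression is smallest at $q=\ell/2$, where it equals
\begin{equation}\label{eta}
\eta=\frac12-\Big(\frac\ell2-1\Big)\Big(\theta-\frac12\Big).
\end{equation}
The restriction on $\theta$ in \eqref{H} ensures that $\eta>0$. The number of terms grows only exponentially with $j$, so the series of bounds converges. Using \eqref{AS}, we conclude that \emph{under the condition \eqref{H}}
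\begin{equation}\label{main2}
\sup_{0<\epsilon\le1}\big|\cA^\epsilon(t)-\cI[\beta]\big|\le C\,t^{\eta}\log(2/t),\qquad 0<t\le1 .
\end{equation}

The limit $\epsilon\to0$ also exists at fixed $t$. For each $y$, the operators $\Pi_\epsilon(y)$ and $G_\epsilon(y)$ converge in norm, to the zero-mode projector and to the pseudoinverse of $N_y$. By \eqref{split}, the kernels in \eqref{uniform} then converge for $z\ne z'$. Our majorants do not depend on $\epsilon$, so dominated convergence applies to the integrals and to the series. Hence
\begin{equation}\label{commute}
\lim_{t\to0}\,\lim_{\epsilon\to0}\cA^\epsilon(t)=\lim_{\epsilon\to0}\,\lim_{t\to0}\cA^\epsilon(t)=\cI[\beta].
\end{equation}

\subsection{Four-dimensional gauge fields}

For $d=4$, eq.~\eqref{eta} gives $\eta=\frac12$. By H\"older's inequality, \eqref{H} holds as soon as $1/\lambda\in L^p(Y)$ for some $p>1$. We now show that \eqref{H} is generic for fermions in the defining representation of $U(n_c)$, $n_c\ge1$, or of $SU(n_c)$, $n_c\ge2$.

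Start from any gauge field. Changing its components along $\Sigma$ replaces $N$ by $N+a$. Here $a$ is an arbitrary smooth complex matrix field, traceless in the case of $SU(n_c)$. Nonzero modes $u\in\ker N_y$ and $v\in\ker N_y^\dagger$ solve Cauchy--Riemann equations, so they vanish only at isolated points of $\Sigma$. Elsewhere $uv^\dagger$ has rank one, and for $n_c\ge2$ it is not a multiple of the identity. Thus some allowed $a$ has $\langle v,au\rangle\neq0$ in $L^2(\Sigma)$.

The set of triples $(y,u,v)$ with normalized $u,v$ is compact, by ellipticity. So one finite-dimensional complex space $\mathcal P$ of perturbations contains such an $a$ for every triple. By the same compactness, this remains true for the zero modes of $N+a_0$ when $a_0$ lies in a small ball $\mathcal P_0\subset\mathcal P$ about the origin.

Suppose that at $(a_0,y_0)\in\mathcal P_0\times Y$ the kernel and cokernel have dimensions $k,k'\ge1$. Near this point, eliminating the invertible block of $N_y+a$ leaves a smooth $k'\times k$ matrix $T(a,y)$, the Schur complement. The dimensions remain $(k,k')$ exactly where $T=0$. At $(a_0,y_0)$, the variation of $T$ with $a$ is
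\[
\delta T_{\alpha\alpha'}=\langle v_\alpha,\delta a\,u_{\alpha'}\rangle ,
\]
in orthonormal bases of zero modes. By the choice of $\mathcal P$, the entries of one row are linearly independent functionals of $\delta a$, and so are those of one column. The locus $T=0$ therefore lies locally in a submanifold of $\mathcal P_0\times Y$ of real codimension $2\max(k,k')$. Countably many such neighborhoods cover all these loci.

Since $\dim Y=2$, Sard's theorem gives two conclusions for almost every $a\in\mathcal P_0$. First, no point of $Y$ has $k,k'\ge1$ with $\max(k,k')\ge2$. Second, the points with $k=k'=1$ are nondegenerate zeros of $T(a,\cdot)$, and so form a finite set $Z$. Near $Z$ we have
\[
\lambda(y)^{-1}\le C\,|T|^{-1}\le C'\dist(y,Z)^{-1}.
\]
Away from $Z$ either the kernel or the cokernel vanishes, so $\lambda$ is continuous and positive. This proves \eqref{H} with $\theta=\frac12$.

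Hence, for almost every member of a finite-dimensional family of small deformations of any given field, of any instanton number, both orders of limits give
\begin{equation}\label{4d}
\mathcal J[\beta]=\exp\Big(-\frac{ie^2}{16\pi^2}\int_M d{\rm vol}\ \varepsilon^{\mu\nu\rho\sigma}\tr\big[\beta F_{\mu\nu}F_{\rho\sigma}\big]\Big).
\end{equation}
For an Abelian field in flat space this is the formula of \cite{Alfaro21,BG}.

The example \eqref{example} provides a consistency check, which is not needed for the proofs. For $\beta=1$ we know that $\cA^\epsilon=-\nu^2$. The VSR terms in \eqref{duhamel} must then add up to $-\nu^2m^2t$ at leading order. They come from the two terms with one $W$ and one $U_-$. The sum over $(k_1,k_2)$ and the integral over $Y$ cover the $w$ plane $\nu^2$ times. With $\tr(\hat\gamma_*\hat\gamma^a\hat\gamma^b)=2i\varepsilon^{ab}$, these terms give
\begin{equation}
\frac{m^2t^2}{4\pi t}\;2i\,\nu^2\int_{\mathbb C}\frac{\epsilon^2\,d\bar w\wedge dw}{(|w|^2+\epsilon^2)^2}=-\nu^2m^2t ,
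\end{equation}
as required. As $\epsilon\to0$, this contribution of the commutator $[D_a,G]$ concentrates at the poles of $(n\cdot D)^{-1}$.

\section{Final remarks}
\label{conc}

We have shown that the VSR mass does not change the chiral Jacobian in any even dimension, for any gauge field on $\Sigma\times Y$ and any regular infrared prescription. The corrections are at most of order $\Lambda^{-2}\log\Lambda$. The exact formula \eqref{2d} shows that this power of $\Lambda$ cannot be improved in general. Since $\beta$ may be a gauge generator, \eqref{jacobian} also gives the covariant non-Abelian anomaly. Its cancellation conditions are thus the same as in the Lorentz-invariant theory.

When the index is nonzero, $n\cdot D$ has no bounded inverse, and an argument that presupposes one does not apply. The estimate \eqref{main2} covers these sectors under the condition \eqref{H}, and shows that the infrared regulator can be removed first. We proved that this condition is generic for the defining representations of the unitary and special unitary groups in four dimensions. For other representations, and for $d\ge6$, it remains a hypothesis on the background. The result \eqref{main1} does not require it.

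Our analysis concerns compact Euclidean backgrounds and prescriptions that define $(n\cdot D)^{-1}$ as an operator. Within this class, \eqref{ward} and \eqref{jacobian} leave no room for an additional VSR term in the axial Ward identity. The additional terms of \cite{BGS,Alfaro24} were obtained with rules that eliminate the auxiliary ML vector $\bar n$ from individual Feynman integrals, and our results make no statement about such rules. It would be interesting to extend the present estimates to infinite volume and to the consistent form of the gauge anomaly.

\end{document}
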